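# The saturation depth of alternating circuits on the Ising ring and interpolation by polynomial loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ho and Hsieh conjectured that on a ring of $L$ qubits, $L$ even, every state obtained by alternating the Ising and transverse field evolutions can be obtained with $L/2$ alternations. This was recently refuted for $L=4$. We show that the conjecture fails for every even $L\ge4$, by a margin proportional to $L$: the depth at which the set of states stops growing lies between $11L/20$ and $L-1$. For the circuits regarded as operators and $L\ge 6$, the corresponding depth lies between $2L-4$ and $4L$. We then prove that the conjectured depth $L/2$ is exactly right for the XY ring in a staggered field, by means of an interpolation theorem for polynomial isometries.

## 1. Introduction

Let $L\ge4$ be even, and let $X_j,Y_j,Z_j$ be the Pauli operators on a ring of $L$ qubits. Put $A=\sum_jX_j$ and $B=\sum_jZ_jZ_{j+1}$. An *alternating circuit of depth $p$* is an operator
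$$U=e^{i\beta_pA/2}e^{-i\gamma_pB/2}\cdots e^{i\beta_1A/2}e^{-i\gamma_1B/2},\qquad \beta_l,\gamma_l\in\mathbb R. \tag{1.1}$$
It is applied to the state $|+\rangle$ in which every $X_j$ equals $1$. These are the circuits of the quantum approximate optimization algorithm of Farhi, Goldstone and Gutmann [FGG] on a ring. They are also a standard variational ansatz for the transverse field Ising chain. States and circuits will always be considered up to a global phase.

The states $U|+\rangle$ lie in a manifold of dimension $L$ [WHJR], and (1.1) has $2p$ parameters. Ho and Hsieh [HH] conjectured that every state $U|+\rangle$, whatever the depth of $U$, is produced by a circuit of depth $L/2$. In other words, if $d_{\rm st}(L)$ denotes the least depth at which all these states are produced, the conjecture is that $d_{\rm st}(L)=L/2$. Its weak form asks only for the ground states of $-B-gA$.

There has been rapid progress on these circuits. Marwaha [M] and Kol, Ben-Shahar, Sulimany and Englund [KBSE] used quantum signal processing to prove the conjecture of [FGG] on the optimal value of $B$ at depths below $L/2$. Jiang [J2] proved the weak form of the Ho–Hsieh conjecture. In [J1], he found a counterexample to the full conjecture for $L=4$, and left the case $L\ge6$ open. It thus remained possible that four qubits are an exception, or that a few extra layers always suffice. In the other direction, the Lie algebra generated by $iA$ and $iB$ is known [ASYZ], but this does not bound the depth linearly. The compression method of [KCB] for free fermion circuits does give linear depth, but it uses angles that vary from site to site.

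Our main result (Theorem 4.4) settles the conjecture for all $L$ and determines $d_{\rm st}(L)$ within a factor of two:
$$\frac{11L}{20}\le d_{\rm st}(L)\le L-1. \tag{1.2}$$
The lower bound holds already for the explicit state
$$\Psi=\frac2L\sum_{1\le i<j\le L}\sin\frac{\pi(j-i)}{L}\;Z_iZ_j|+\rangle . \tag{1.3}$$
The failure is robust: for every $L$, no state of depth $L/2$ has fidelity above $0.99$ with $\Psi$. We also consider the least depth $d_{\rm op}(L)$ at which all the operators (1.1) are produced, and prove that
$$2L-4\le d_{\rm op}(L)\le4L\qquad(L\ge6). \tag{1.4}$$
A count of parameters would predict about $3L/2$. We do not determine the sharp constants in (1.2) and (1.4). For the XY ring in a staggered field, on the other hand, we obtain the exact answer, and it is the value $L/2$ proposed in [HH].

Here is the plan of the paper. In Section 2, we recall how a circuit is encoded by a polynomial loop in $SU(2)$, so that our questions become interpolation problems. In Section 3, we prove the lower bounds for $\Psi$. In Section 4, we solve the interpolation problem for states. One entry of the loop is prescribed by Jackson's formula, and the phases of the other entry are adjusted by Brouwer's theorem. Section 5 extends this argument to operators. In Section 6, we treat the XY ring by a different, variational method.

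## 2. Preliminaries

The results of this section are known, and we include short proofs to fix the conventions. Let $\sigma_1,\sigma_3$ be the usual Pauli matrices, let $e_1,e_2$ be the standard basis of $\mathbb C^2$, and put
$$\sigma(k)=\cos k\,\sigma_3+\sin k\,\sigma_1 .$$
The *loop* of the circuit (1.1) is
$$G(k)=e^{i\beta_p\sigma_3}e^{i\gamma_p\sigma(k)}\cdots e^{i\beta_1\sigma_3}e^{i\gamma_1\sigma(k)}. \tag{2.1}$$
Throughout, we write
$$n=L/2,\qquad t_j=\pi j/L\quad(0\le j\le L),\qquad k_j=t_{2j-1}\quad(1\le j\le n).$$

The parity $\Pi=X_1\cdots X_L$ commutes with $A$ and $B$. The Jordan–Wigner fermions $c_j=X_1\cdots X_{j-1}(Z_j-iY_j)/2$ have vacuum $|+\rangle$, and
$$X_j=1-2c_j^*c_j,\qquad Z_jZ_{j+1}=(c_j^*-c_j)(c_{j+1}^*+c_{j+1}).$$
Here $c_{L+1}=-c_1$ on the sector $\Pi=1$, and $c_{L+1}=c_1$ on the sector $\Pi=-1$. Write $c_j=L^{-1/2}\sum_ke^{ikj}d_k$ and $N_k=d_k^*d_k$. In the first sector, the momenta are $\pm t_j$ with $j$ odd. In the second, they are $0,\pi$ and $\pm t_j$ with $j$ even, $0<j<L$.

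For $0<j<L$, the Fock space of the two modes $\pm t_j$ is $\mathcal E_j\oplus\mathcal O_j$, where $\mathcal O_j$ is spanned by the singly occupied states. We identify $\mathcal E_j$ with $\mathbb C^2$ by letting $e_1$ be the empty state and $e_2=-i\,d_{t_j}^*d_{-t_j}^*e_1$.

**Proposition 2.1** (see [WHJR]). *In each sector, $U$ is the product of the operators $G(t_j)\oplus I$ on the spaces $\mathcal E_j\oplus\mathcal O_j$ of that sector. In the sector $\Pi=-1$ there is the further factor*
$$\exp\Big(i(\beta+\gamma)(\tfrac12-N_0)+i(\beta-\gamma)(\tfrac12-N_\pi)\Big),\qquad \beta=\sum_l\beta_l,\quad\gamma=\sum_l\gamma_l. \tag{2.2}$$
*Consequently:*

(a) $U|+\rangle=G(k_1)e_1\otimes\cdots\otimes G(k_n)e_1$.

(b) *If the loops of $U$ and $U'$ agree at $t_0,\dots,t_L$, then $U'=U$ or $U'=\Pi U$.*

*Proof.* Since $\sum_k\cos k=0$ in both sectors, we have
$$A=\sum_k(1-2N_k),\qquad B=-\sum_k\cos k\,(1-2N_k)+\sum_{0<k<\pi}\big(2i\sin k\,d_k^*d_{-k}^*+\text{h.c.}\big).$$
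The terms with $k=\pm t_j$ vanish on $\mathcal O_j$. On $\mathcal E_j$, they contribute $\sigma_3$ to $A/2$ and $\sigma(t_j)$ to $-B/2$. The terms with $k=0,\pi$ give (2.2). This proves the first assertion and (a). For (b), note that $G(0)=e^{i(\beta+\gamma)\sigma_3}$ and $G(\pi)=e^{i(\beta-\gamma)\sigma_3}$ determine (2.2) up to a sign. $\square$

For $d\in\{0,\frac12,1,\frac32,\dots\}$, let $\mathcal G_d$ be the compact set of functions
$$G=\begin{pmatrix}P&-\overline Q\\ Q&\overline P\end{pmatrix},\qquad |P|^2+|Q|^2=1, \tag{2.3}$$
where $P$ is an even and $Q$ an odd complex trigonometric polynomial, both with frequencies in $\{-d,-d+1,\dots,d\}$. Clearly $\mathcal G_d\,\mathcal G_{d'}\subset\mathcal G_{d+d'}$. The next result is the factorization theorem of quantum signal processing [LYC], [GSLW]. It was applied to (1.1) in [M], [KBSE], [J2].

**Proposition 2.2.** *For an integer $p\ge0$, the set $\mathcal G_p$ consists of the products $G\,e^{i\phi\sigma_3}$, where $G$ is the loop of a circuit of depth $p$ and $\phi\in\mathbb R$.*

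*Proof.* These products lie in $\mathcal G_p$, because $e^{i\beta\sigma_3}\in\mathcal G_0$ and $e^{i\gamma\sigma(k)}\in\mathcal G_1$. For the converse, let $E(k)\in\mathcal G_{1/2}$ be the rotation of $\mathbb R^2$ through the angle $k/2$.

Take $G\in\mathcal G_d$ with $d>0$, and write $P=a\cos dk+\cdots$ and $Q=b\sin dk+\cdots$, where the dots are lower frequencies. The frequency $2d$ in (2.3) gives $|a|=|b|$. So we can choose $\phi$ such that $e^{-i\phi\sigma_3}G$ has $a=b$, and then $E^{-1}e^{-i\phi\sigma_3}G\in\mathcal G_{d-1/2}$. By induction, every element of $\mathcal G_p$ has the form
$$e^{i\phi_{2p}\sigma_3}E\,e^{i\phi_{2p-1}\sigma_3}E\cdots E\,e^{i\phi_0\sigma_3}.$$
Since $E=e^{i\pi\sigma_3/2}E^{-1}e^{-i\pi\sigma_3/2}$, we may replace every second $E$ by $E^{-1}$ if we change the angles. It remains to note that $Ee^{i\gamma\sigma_3}E^{-1}=e^{i\gamma\sigma(k)}$. $\square$

We will also use the Bernstein–Szegő inequality [BE, Section 5.1]. If $f$ is a real trigonometric polynomial of degree at most $d$, then
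$$f'(k)^2+d^2f(k)^2\le d^2\|f\|_\infty^2\qquad\text{for all }k. \tag{2.4}$$

## 3. Lower bounds for the depth

In this section, we show that the state $\Psi$ of (1.3) cannot be produced at depth near $L/2$. We have $c_i^*c_j^*|+\rangle=Z_iZ_j|+\rangle$ for $i<j$. Expanding $d_{k_1}^*d_{-k_1}^*$ therefore shows that, up to a phase,
$$\Psi=e_2\otimes e_1\otimes\cdots\otimes e_1 \tag{3.1}$$
in the notation of Proposition 2.1(a). Thus $Q$ must have modulus one at $k_1$ and vanish at $k_2,\dots,k_n$. The oddness of $Q$ makes this difficult, as the following formula will show.

**Lemma 3.1.** *Let $q$ be a real odd trigonometric polynomial of degree at most $n+m$, where $m\ge0$. There is a real odd trigonometric polynomial $\eta$ of degree at most $m$ such that*
$$q(k)=\cos nk\,\Big(\frac{\sin k}{n}\sum_{j=1}^n\frac{(-1)^{j-1}q(k_j)}{\cos k-\cos k_j}+\eta(k)\Big). \tag{3.2}$$
*Moreover, with $w_j=\sin k_1/(\cos k_1-\cos k_j)>0$ for $j\ge2$,*
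$$q'(k_1)=\tfrac12\cot k_1\;q(k_1)+\sum_{j=2}^n(-1)^jw_j\,q(k_j)-n\,\eta(k_1), \tag{3.3}$$
$$\sum_{j=2}^nw_j=\tfrac12\cot k_1,\qquad w_2\ge\tfrac14\cot k_1. \tag{3.4}$$

*Proof.* Write $q(k)=\sin k\,R(\cos k)$, where $\deg R\le n+m-1$, and divide $R$ by the Chebyshev polynomial $T_n$. The quotient, multiplied by $\sin k$, is $\eta$. The remainder is the Lagrange interpolant of $R$ at the zeros $\cos k_j$ of $T_n$. Since $T_n'(\cos k_j)=(-1)^{j-1}n/\sin k_j$, we obtain (3.2).

For $k=k_1+\epsilon$, we have $\cos nk=-\sin n\epsilon$, and hence
$$\frac{\cos nk\,\sin k}{n(\cos k-\cos k_1)}=1+\frac\epsilon2\cot k_1+O(\epsilon^2).$$
Differentiating (3.2) at $k_1$ now gives (3.3). Applying (3.3) to $q=\sin nk$, for which $\eta=0$ and $q'(k_1)=0$, gives the identity in (3.4). Finally, $k_2=3k_1$, so $w_2=1/(4\sin k_1\cos k_1)\ge\frac14\cot k_1$. $\square$

**Proposition 3.2.** *Every circuit $U$ of depth $L/2$ satisfies $|\langle\Psi|U|+\rangle|^2\le0.99$.*

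*Proof.* Write the loop of $U$ as in (2.3), and put $a=|Q(k_1)|$ and $b=|Q(k_2)|$. Choose $\theta$ such that $q=\operatorname{Re}(e^{i\theta}Q)$ has $q(k_1)=a$. Then $|q|\le1$ and $|q(k_2)|\le b$, and Lemma 3.1 applies with $\eta=0$. By (3.4),
$$\sum_{j\ge2}w_j|q(k_j)|\le\tfrac12\cot k_1-w_2(1-b)\le\tfrac14\cot k_1\,(1+b).$$
Hence (3.3) and (2.4) give
$$\tfrac14\cot k_1\,(2a-1-b)\le q'(k_1)\le n\sqrt{1-a^2}.$$
For $n\ge2$, we have $n\tan k_1=n\tan(\pi/2n)\le2$. Therefore
$$2a-1-b\le8\sqrt{1-a^2}. \tag{3.5}$$
By (3.1) and Proposition 2.1(a), the fidelity is at most $a^2(1-b^2)$. If it exceeded $0.99$, we would have $a>0.99$, $b<0.1$ and $\sqrt{1-a^2}<0.1$. The left side of (3.5) would then exceed $0.88$, while the right side would be less than $0.8$. $\square$

We next estimate the number of extra layers needed to produce $\Psi$ exactly.

**Proposition 3.3.** *If a circuit of depth $p$ produces $\Psi$, then $p\ge11L/20$.*

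*Proof.* A circuit can be padded with layers whose angles are zero, so Proposition 3.2 gives $p=n+m$ with $m\ge1$. Suppose that $m<n/10$. Then $n\ge11$.

Define $q$ as in the previous proof. Now $q(k_1)=1$, and $q(k_j)=0$ for $j\ge2$. Since $|q|\le1$, we also have $q'(k_1)=0$. Thus (3.3) gives
$$\eta(k_1)=\frac{\cot k_1}{2n}=\frac{k_1\cot k_1}{\pi}\ge\frac{\cos(\pi/22)}{\pi}>0.31. \tag{3.6}$$

To contradict this, we bound $M=\|\eta\|_\infty$. For $2k_1\le k\le\pi$, the inequality $\cot u\le1/u$ on $(0,\pi)$ gives
$$0\le\frac{\sin k}{\cos k_1-\cos k}=\frac12\Big(\cot\frac{k-k_1}2+\cot\frac{k+k_1}2\Big)\le\frac{4}{3k_1}=\frac{8n}{3\pi}.$$
At the points $k=\pi l/n$, we have $|\cos nk|=1$. Since $\eta$ is odd, it follows from (3.2) that $|\eta|\le1+8/(3\pi)<1.85$ at all these points.

One of these points lies within $k_1$ of a point where $|\eta|=M$ and $\eta'=0$. By (2.4), $\|\eta'\|_\infty\le mM$ and $\|\eta''\|_\infty\le m^2M$. As $mk_1<\pi/20$, Taylor's formula yields
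$$M\le1.85+\tfrac12(\pi/20)^2M,$$
so $M<1.88$. Finally, $\eta(0)=0$ implies $\eta(k_1)\le mk_1M<0.30$, contrary to (3.6). Hence $p\ge11n/10$. $\square$

## 4. Interpolation of states

Our goal here is to find a loop in $\mathcal G_{L-1}$ whose first column spans a prescribed line at each $k_j$. Once $Q$ is chosen, the modulus of $P$ is known. The difficulty is the phase of $P(k_j)$, which depends on all of $Q$. We will not compute this phase. It will be enough to know that it has a continuous real-valued branch.

For an integer $d\ge1$, let $\mathcal Q_d$ be the convex set of odd complex trigonometric polynomials $Q$ of degree at most $d$ with $|Q|\le1$. The completion in the next lemma is the usual one (see [GSLW]); we need its continuity.

**Lemma 4.1.** *There is a continuous map $Q\mapsto P[Q]$ on $\mathcal Q_d$ such that $(P[Q],Q)$ is the first column of an element of $\mathcal G_d$, and $P[Q](0)=1$. For each $t$, there is a continuous real function $\Theta_t$ on $\{Q\in\mathcal Q_d:|Q(t)|<1\}$ such that*
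$$P[Q](t)=\sqrt{1-|Q(t)|^2}\;e^{i\Theta_t(Q)}. \tag{4.1}$$

*Proof.* Write $Q(k)=\sin k\,R(\cos k)$. For real $x$, put $f(x)=1-(1-x^2)|R(x)|^2$. This is a real polynomial of degree at most $2d$, and $f(1)=1$. It is nonnegative on $[-1,1]$ because $|Q|\le1$, and it is at least $1$ elsewhere on $\mathbb R$. Its real zeros therefore have even multiplicity, and its other zeros occur in conjugate pairs. So there is exactly one polynomial $S$ such that $|S|^2=f$ on $\mathbb R$, $S(1)=1$, and $S$ has no zeros in the open lower half-plane. We set $P[Q](k)=S(\cos k)$.

The polynomials $S$ have degree at most $d$ and are bounded by $1$ on $[-1,1]$, so they form a relatively compact set. If $Q_\nu\to Q$, then any limit point of the corresponding $S_\nu$ has the three properties that characterize $S$; the third follows from Hurwitz's theorem. This proves continuity.

Finally, $Q\mapsto P[Q](t)$ does not vanish on $\{Q\in\mathcal Q_d:|Q(t)|<1\}$. This set is convex, hence simply connected, so the function has a continuous argument there. $\square$

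We prescribe $Q$ by Jackson's interpolation formula [Z, Chapter X].

**Lemma 4.2.** *Let $(N,\mathcal T)$ be either $(L,\{k_1,\dots,k_n\})$ or $(2L,\{t_1,\dots,t_{L-1}\})$. There is a linear map $\mathcal I$ which takes any numbers $(y_t)_{t\in\mathcal T}$ with $|y_t|\le1$ to a polynomial $Q\in\mathcal Q_{N-1}$ with $Q(t)=y_t$ for all $t\in\mathcal T$.*

*Proof.* The Fejér kernel
$$F(k)=\Big(\frac{\sin(Nk/2)}{N\sin(k/2)}\Big)^2$$
is even, nonnegative and of degree $N-1$. It equals $1$ at $0$ and vanishes at the other multiples of $2\pi/N$ modulo $2\pi$. Its translates by any $N$ equally spaced points add up to $1$. The points $\pm t$, $t\in\mathcal T$, are distinct members of such a set. Hence
$$Q(k)=\sum_{t\in\mathcal T}y_t\big(F(k-t)-F(k+t)\big)$$
has the required properties. $\square$

**Proposition 4.3.** *For any unit vectors $v_1,\dots,v_n\in\mathbb C^2$, the state $v_1\otimes\cdots\otimes v_n$ is produced by a circuit of depth $L-1$.*

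*Proof.* The states of a given depth form a compact set, and the phases of the $v_j$ are irrelevant. We may therefore assume that $v_j=(\mu_j,\nu_j)$ with $\mu_j>0$, so that $|\nu_j|<1$. For $\phi\in\mathbb R^n$, put
$$Q_\phi=\mathcal I\big(e^{i\phi_1}\nu_1,\dots,e^{i\phi_n}\nu_n\big)\in\mathcal Q_{L-1},$$
using the first case of Lemma 4.2. The map
$$\phi\longmapsto\big(\Theta_{k_1}(Q_\phi),\dots,\Theta_{k_n}(Q_\phi)\big)$$
from $\mathbb R^n$ to itself is continuous and $2\pi$-periodic in each variable. It is therefore bounded, and by Brouwer's theorem it has a fixed point $\phi$.

Let $G\in\mathcal G_{L-1}$ have first column $(P[Q_\phi],Q_\phi)$. By (4.1), $P[Q_\phi](k_j)=e^{i\phi_j}\mu_j$. Hence $G(k_j)e_1=e^{i\phi_j}v_j$ for all $j$. The right factor in Proposition 2.2 only multiplies $e_1$ by a phase, so the assertion follows from Proposition 2.1(a). $\square$

We can now assemble the main result.

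**Theorem 4.4.** *For every even $L\ge4$,*
$$\frac{11L}{20}\le d_{\rm st}(L)\le L-1 .$$
*The state $\Psi$ is produced at depth $L-1$, but at no depth below $11L/20$, and its fidelity with every state of depth $L/2$ is at most $0.99$. In particular, the Ho–Hsieh conjecture is false for every even $L\ge4$.*

*Proof.* By Proposition 2.1(a) and (3.1), all the states $U|+\rangle$, as well as $\Psi$, are of the form treated in Proposition 4.3. The remaining assertions are Propositions 3.2 and 3.3. $\square$

*Remark 4.5.* For $L=4$, the two bounds give the exact value $d_{\rm st}(4)=3$.

## 5. Compression of operators

To reproduce a circuit as an operator, we have to interpolate whole matrices at the points $t_0,\dots,t_L$. We will use two loops. The first makes the remaining data off-diagonal. The second then interpolates these data directly, since no phase of $P$ has to be matched at a point where $|Q|=1$.

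**Proposition 5.1.** *Let $g_1,\dots,g_{L-1}\in SU(2)$ and $\chi_0,\chi_1\in\mathbb R$. There is a circuit of depth $4L$ whose loop satisfies*
$$G(t_j)=g_j\quad(0<j<L),\qquad G(0)=e^{i\chi_0\sigma_3},\qquad G(\pi)=e^{i\chi_1\sigma_3}.$$

*Proof.* It suffices to find such a $G$ in $\mathcal G_{4L-1}$, because the right factor in Proposition 2.2 is a layer with $\gamma=0$.

Put $h_j(\gamma)=g_je^{-i\gamma\sigma(t_j)}$. The first component of $h_j(\gamma)e_2$ vanishes for some $\gamma$ only if the line through $g_j^{-1}e_2$ lies on a certain circle in $\mathbb{CP}^1$. Since $\mathcal G_{4L-1}$ is compact, we may assume that this happens for no $j$. Let $(\mu_j(\gamma),\nu_j(\gamma))$ be the unit vector proportional to $h_j(\gamma)e_2$ with $\mu_j(\gamma)>0$.

For $\phi\in\mathbb R^{L-1}$, let $u_j(\phi,\gamma)\in SU(2)$ have first column $e^{i\phi_j}(\mu_j(\gamma),\nu_j(\gamma))$. Then $u_j^{-1}h_je_2$ is proportional to $e_1$, so
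$$u_j^{-1}h_j=\begin{pmatrix}0&-\overline{r_j}\\ r_j&0\end{pmatrix},\qquad|r_j(\phi,\gamma)|=1 .$$
Using the second case of Lemma 4.2, define two elements of $\mathcal Q_{2L-1}$ by
$$Q_1=\mathcal I\big((e^{i\phi_j}\nu_j(\gamma))_j\big),\qquad Q_2=\mathcal I\big((r_j(\phi,\gamma))_j\big).$$
They are continuous in $(\phi,\gamma)$ and $2\pi$-periodic in each variable. Moreover, $|Q_1(t_j)|<1$ and $Q_1(\pi)=Q_2(\pi)=0$. The right sides of the system
$$\phi_j=\Theta_{t_j}(Q_1)\quad(0<j<L),\qquad\gamma=\tfrac12\big(\chi_0-\chi_1+\Theta_\pi(Q_1)+\Theta_\pi(Q_2)\big) \tag{5.1}$$
are thus bounded continuous functions on $\mathbb R^L$. By Brouwer's theorem, (5.1) has a solution.

For this solution, let $G_1,G_2\in\mathcal G_{2L-1}$ have first columns
$$(P[Q_1],Q_1)\qquad\text{and}\qquad(e^{i(\chi_0-\gamma)}P[Q_2],Q_2),$$
and put $G=G_1G_2\,e^{i\gamma\sigma(k)}\in\mathcal G_{4L-1}$. The first equations in (5.1) give $G_1(t_j)=u_j$. Since $P[Q_2](t_j)=0$, we have $G_2(t_j)=u_j^{-1}h_j$. Hence $G(t_j)=g_j$.

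At $k=0$ and $k=\pi$, all three factors are diagonal. We find $G(0)=e^{i\chi_0\sigma_3}$ and
$$G(\pi)=\exp\Big(i\big(\Theta_\pi(Q_1)+\Theta_\pi(Q_2)+\chi_0-2\gamma\big)\sigma_3\Big)=e^{i\chi_1\sigma_3},$$
by the last equation in (5.1). $\square$

**Theorem 5.2.** *For every even $L\ge4$, we have $d_{\rm op}(L)\le4L$. If $L\ge6$, then $d_{\rm op}(L)\ge2L-4$.*

*Proof.* Given a circuit $U$, Propositions 5.1 and 2.1(b) provide a circuit of depth $4L$ equal to $U$ or to $\Pi U$. In the second case we add $\pi$ to its last angle $\beta$, which multiplies it by $e^{i\pi A/2}=i^L\Pi$. This proves the upper bound.

For the lower bound, use Proposition 5.1 to choose a circuit $U_0$ whose loop has $G_0(t_1)=-I$ and $G_0(t_j)=I$ for $1<j<L$. Suppose that a circuit $U$ of depth $p$, with loop $G$, is a scalar multiple of $U_0$. Fix a sector. If it is $\Pi=-1$, fix also $N_0=1$ and $N_\pi=0$.

First consider the invariant subspace on which every pair of modes lies in its space $\mathcal E_j$. There $U_0$, and hence $U$, is scalar. By Proposition 2.1, each $G(t_j)$ of that sector is scalar, so $G(t_j)=\varepsilon_jG_0(t_j)$ with $\varepsilon_j=\pm1$.

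Next replace two of the spaces, $\mathcal E_j$ and $\mathcal E_{j'}$, by $\mathcal O_j$ and $\mathcal O_{j'}$. The sector does not change, and the ratio of $U$ to $U_0$ is multiplied by $\varepsilon_j\varepsilon_{j'}$. As this ratio is constant, $\varepsilon_j=\varepsilon_{j'}$. Thus $\varepsilon_j$ depends only on the parity of $j$. Equivalently, $\varepsilon_j=f(t_j)$, where $f$ is one of the functions $\pm1$, $\pm\cos Lk$.

Let $P$ be the upper left entry of $G$. At $t_2,\dots,t_{L-1}$, the functions $\operatorname{Re}P$ and $f$ take the same value $\pm1$. Both are bounded by $1$, so both have zero derivative there. At $t_1$, they differ. Hence $\operatorname{Re}P-f$ is a nonzero polynomial in $\cos k$ with $L-2$ double zeros, and $\max(p,L)\ge2L-4$. For $L\ge6$, this forces $p\ge2L-4$. $\square$

**Corollary 5.3.** *Let $J(t)$ and $g(t)$ be piecewise continuous real functions. At every time, the propagator of the Hamiltonian $-J(t)B-g(t)A$ is, up to a phase, exactly a circuit (1.1) of depth $4L$.*

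*Proof.* The propagator is a limit of Trotter products, which are circuits of the form (1.1). By Theorem 5.2, these lie in the compact set of unimodular multiples of circuits of depth $4L$. $\square$

## 6. The XY ring and polynomial isometries

The obstruction in Section 3 came from the oddness of $Q$, which forces $Q(0)=0$ halfway between the nodes $\pm k_1$. For circuits which conserve the number of fermions, there is no such symmetry. In this section, we show that the count of parameters then gives the true depth.

We begin with a general interpolation theorem. Its proof maximizes the mean position of the coefficients of a polynomial. This functional is familiar from the theory of Wannier functions [K], and it is related to the energy function on a loop group [PS].

**Theorem 6.1.** *Let $|\zeta|=1$, and let $z_1,\dots,z_N$ be the solutions of $z^N=\zeta$. Let $V_1,\dots,V_N$ be $r$-dimensional subspaces of $\mathbb C^m$. There is an $m\times r$ matrix polynomial $W$ of degree at most $N-1$ such that*
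$$W(z)^*W(z)=I\quad\text{for all }|z|=1,\qquad\operatorname{range}W(z_j)=V_j\quad(1\le j\le N).$$
*If $0<r<m$, the degree $N-1$ cannot be lowered in general.*

*Proof.* A polynomial $W(z)=\sum_{s=0}^{N-1}W_sz^s$ is determined by its values at the $z_j$, which can be prescribed freely. For two such polynomials,
$$\sum_s\operatorname{tr}(\widetilde W_s^*W_s)=\frac1N\sum_j\operatorname{tr}\big(\widetilde W(z_j)^*W(z_j)\big). \tag{6.1}$$
The polynomials for which each $W(z_j)$ is an isometry onto $V_j$ form a compact manifold, diffeomorphic to $U(r)^N$. Let $W$ be a point of this manifold at which
$$\Phi(W)=\sum_ss\operatorname{tr}(W_s^*W_s)$$
is maximal.

Replace $W(z_j)$ by $W(z_j)e^{\tau\Lambda_j}$, where the $\Lambda_j$ are skew-Hermitian, and differentiate $\Phi$ at $\tau=0$. The polynomial $zW'(z)$ has coefficients $sW_s$, so (6.1) gives
$$0=\frac2N\sum_j\operatorname{Re}\operatorname{tr}(\Lambda_j^*M_j),\qquad M_j=W(z_j)^*\,z_jW'(z_j).$$
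Since the $\Lambda_j$ are arbitrary, every $M_j$ is Hermitian.

Now consider $C(k)=W(e^{ik})^*W(e^{ik})-I$. At $e^{ik}=z_j$, we have $C=0$ and $C'=i(M_j-M_j^*)=0$. Each entry of $C$ is thus a trigonometric polynomial of degree at most $N-1$ with $2N$ zeros in a period, counted with multiplicity. Hence $C\equiv0$.

For the last assertion, take a unit vector $e$, and choose $V_1\perp e$ and $V_j\ni e$ for $j>1$. For any interpolating isometry $W$, the trigonometric polynomial $1-\|W(e^{ik})^*e\|^2$ is nonnegative. It equals $1$ at $z_1$ and has double zeros at the other $N-1$ nodes. Its degree, and so that of $W$, is at least $N-1$. $\square$

We now describe the model. Let $L=2N$, and consider fermions $a_1,b_1,\dots,a_N,b_N$ placed in this order on a ring, with $a_{N+1}=\zeta a_1$. Put
$$H_0=\sum_j(a_j^*b_j+\text{h.c.}),\qquad H_1=\sum_j(b_j^*a_{j+1}+\text{h.c.}),\qquad H_s=\sum_j(a_j^*a_j-b_j^*b_j).$$
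The initial state has all the $a_j$ occupied and all the $b_j$ empty. A *layer of type* $l\in\{0,1\}$ is an operator $e^{i\phi H_s}e^{i\theta H_l}$, so that each layer has two angles, as in (1.1). For $\zeta=(-1)^{N-1}$, the Jordan–Wigner transformation turns $H_0$ and $H_1$ into the XY interactions on alternate bonds of a ring of qubits. It turns $H_s$ into a staggered field, and the initial state into the Néel state.

**Theorem 6.2.** *Every state produced by any number of these layers is produced by $L/2$ layers of alternating types. No smaller number of layers suffices.*

*Proof.* Write $a_j=N^{-1/2}\sum_zz^ja(z)$ and $b_j=N^{-1/2}\sum_zz^jb(z)$, where $z^N=\zeta$. Put $D=\operatorname{diag}(1,z)$. On the modes $(a(z),b(z))$, the one-particle matrices of $H_0$, $H_1$ and $H_s$ are $\sigma_1$, $D\sigma_1D^{-1}$ and $\sigma_3$. Hence every state produced is a Slater determinant with one particle for each $z$, in a line $V(z)\subset\mathbb C^2$. Initially $V(z)=\mathbb Ce_1$. A layer of type $0$ acts on these lines by $R=e^{i\phi\sigma_3}e^{i\theta\sigma_1}$, and a layer of type $1$ acts by $DRD^{-1}$.

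Let the $N$ lines be arbitrary. By Theorem 6.1, they are spanned by the values of a vector polynomial $u(z)=\sum_{s=0}^{N-1}u_sz^s$ which has norm one on the unit circle. We factor $u$ by the standard reduction of degree [V]. If such a polynomial has degree at most $d$, with $d\ge1$, then the coefficient of $z^d$ in $\|u\|^2=1$ gives $u_0\perp u_d$. Choose $R_0\in U(2)$ with $R_0^{-1}u_0\in\mathbb Ce_1$ and $R_0^{-1}u_d\in\mathbb Ce_2$. Then $D^{-1}R_0^{-1}u$ is a polynomial of norm one and degree at most $d-1$. By induction,
$$u=R_0DR_1D\cdots DR_{N-1}e_1,\qquad R_l\in U(2).$$

Since $D=z\,\sigma_1D^{-1}\sigma_1$, we may replace every second $D$ by $D^{-1}$, at the cost of changing the $R_l$ and multiplying $u$ by a power of $z$. As $D^{-1}e_1=e_1$, the lines are therefore spanned by
$$R_0\,(DR_1D^{-1})\,R_2\,(DR_3D^{-1})\cdots e_1,$$
with $N$ factors in all. Up to a scalar, $R_0=e^{i\phi\sigma_3}e^{i\theta\sigma_1}e^{i\phi'\sigma_3}$. The last factor commutes with $D$ and can be absorbed into $R_1$. Continuing from left to right, we bring every $R_l$ to the form $e^{i\phi\sigma_3}e^{i\theta\sigma_1}$, and the final diagonal factor only multiplies $e_1$ by a phase. Thus $N=L/2$ layers of alternating types produce the given lines.

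In particular, the states produced fill the manifold $(\mathbb{CP}^1)^N$, of real dimension $2N$. With fewer than $N$ layers, there are finitely many sequences of types, and each has fewer than $2N$ angles. The resulting states form a set of measure zero in this manifold. $\square$
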